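\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,bm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathrm{D}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bM}{\bm{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
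\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the second order solenoidal HUP]{Second order Heisenberg Uncertainty Principle for solenoidal fields: a short proof of the sharp inequality and its stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do, Duong, Lam, Lu and Nguyen recently determined the sharp constant, the optimizers and the sharp stability estimates of the inequality
\[
\int_{\R^N}|\Delta\bU|^2dx\int_{\R^N}|x|^2|\nabla\bU|^2dx\ \ge\ C_N^2\Big(\int_{\R^N}|\nabla\bU|^2dx\Big)^2
\]
for divergence-free fields on $\R^N$, $N\ge2$. We give a short, self-contained proof of their three theorems. The Fourier transform is applied to the whole field, before any decomposition. The constraint then only says that the field is tangent to spheres, and the problem becomes a harmonic oscillator with an inverse square potential, which separation of variables diagonalizes. No higher order one-dimensional problem arises, and poloidal and toroidal fields are covered by one computation. The diagonalization also shows that, for $N\ge3$, the one constant whose sharpness was left open is sharp.
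\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stability of the Heisenberg Uncertainty Principle}
The purpose of this note is to simplify the proof of the sharp second order Heisenberg Uncertainty Principle (HUP) for solenoidal fields and of its stability. The model for such results is the classical HUP, whose optimizers are the Gaussians. After the quantitative versions of McCurdy and Venkatraman \cite{MV21} and Fathi \cite{Fat21}, its optimal stability estimate was obtained by Cazacu, Flynn, Lam and Lu.

\begin{theorema}[\cite{CFLL24}]
With $L^2(\R^N)$ norms, and with the best constant on the right,
\[
\|\nabla u\|_2\,\big\||x|u\big\|_2-\frac N2\|u\|_2^2\ \ge\ \inf_{\alpha\in\R,\ \beta>0}\big\|u-\alpha e^{-\beta|x|^2}\big\|_2^2 .
\]
\end{theorema}

One chooses the scale at which the two factors of the product agree, and then uses the Gaussian Poincar\'e inequality, that is, the spectral gap of the harmonic oscillator. We will see that the solenoidal problem can be handled almost as directly.

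\subsection{Solenoidal fields and second order inequalities}
Maz'ya \cite[Section 3.9]{Maz18} asked how much the constant of the HUP improves on divergence-free fields. The answer is due to Cazacu, Flynn and Lam in the plane and to Hamamoto in higher dimensions.

\begin{theorema}[\cite{CFL22,Ham23}]
For solenoidal fields, the best constant in $\|\nabla\bU\|_2\||x|\bU\|_2\ge C\|\bU\|_2^2$ is $2$ if $N=2$, and $1+\frac12\sqrt{N^2-4N+12}$ if $N\ge3$.
\end{theorema}

Hamamoto splits the field into poloidal and toroidal parts and solves a fourth order problem in one variable. That step was shortened in \cite{HOT} and in \cite{DDLLNsol}, and the latter paper also proves sharp stability.

We are concerned with the second order inequality
\begin{equation}\label{HUP}
\int_{\R^N}|\Delta\bU|^2dx\int_{\R^N}|x|^2|\nabla\bU|^2dx\ \ge\ C^2\Big(\int_{\R^N}|\nabla\bU|^2dx\Big)^2 .
\end{equation}
Without a constraint, the best constant is $\frac{N+2}{2}$ \cite{CFL22}; see \cite{DoLL26,DLLNfrac} for its stability. For solenoidal fields in the plane, the value $1+\sqrt2$ is contained in the work of Hu, Liu and Zou \cite{HLZ}. The solenoidal problem was solved in all dimensions, together with its stability, by Do, Duong, Lam, Lu and Nguyen \cite{DDLLN}. We know of no other proof of their results.

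\subsection{Main results}
Theorems \ref{thm:sharp}, \ref{thm:sum} and \ref{thm:prod} below are Theorems 1.1, 1.2 and 1.3 of \cite{DDLLN}; our contribution is their proof. Throughout, $N\ge2$, $r=|x|$, $\sigma=x/r$, and
\[
I_1(\bU):=\int_{\R^N}|\Delta\bU|^2dx,\qquad I_2(\bU):=\int_{\R^N}|x|^2|\nabla\bU|^2dx,\qquad \|\bU\|^2:=\int_{\R^N}|\nabla\bU|^2dx .
\]
Let $\cX$ be the space of real solenoidal fields in $H^2_{\rm loc}(\R^N)$ for which these integrals are finite, taken modulo constants. It contains the smooth fields of this kind and their completion. The inner product $\langle\cdot,\cdot\rangle$ and the distance $\dist$ refer to $\|\cdot\|$. We set $\bU_\lambda(x):=\lambda^{N/2-1}\bU(\lambda x)$ and $\cE^{\rm dil}:=\{\bE_\lambda:\bE\in\cE,\ \lambda>0\}$.

Let $\cH_k$ denote the spherical harmonics of degree $k$, identified with homogeneous harmonic polynomials, so that $-\Delta_\sigma=c_k:=k(k+N-2)$ on $\cH_k$. Let $k\ge1$. A solenoidal field is \emph{toroidal of degree $k$} if $x\cdot\bU=0$ and $\bU(r\,\cdot)\in\cH_k^N$ for a.e.\ $r$. It is \emph{poloidal of degree $k$} if
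\[
\bU=\bD f:=\sigma\Delta_\sigma f-\nabla_\sigma\big(r\partial_rf+(N-1)f\big),\qquad f(r\,\cdot)\in\cH_k .
\]
The relevant constants are
\[
C_P(N,k):=1+\tfrac12\sqrt{(N+2k-2)^2+8},\qquad C_T(N,k):=1+\tfrac12\sqrt{(N+2k-2)^2+4N-4},
\]
and $C_N:=\min\{C_P(N,1),C_T(N,1)\}$. The relevant profiles are the Kummer functions
\begin{align*}
p_k(r)&:={}_1F_1\Big(\frac{N+2k+2C_P(N,k)-4}{4},\ \frac{N+2k}{2},\ -\frac{r^2}{2}\Big),\\
t_k(r)&:={}_1F_1\Big(\frac{N+2k+2C_T(N,k)-2}{4},\ \frac{N+2k}{2},\ -\frac{r^2}{2}\Big),
\end{align*}
and they generate the spaces
\[
\cE_k:=\Big\{\sum_{j=1}^k\bD\big(r^{j-1}p_j\phi_j(\sigma)\big):\phi_j\in\cH_j\Big\},\quad
\cT_k:=\Big\{\sum_{j=1}^kt_j\bP_j(x):\bP_j\in\cH_j^N,\ x\cdot\bP_j=0\Big\}.
\]
Here $\dv\bP_j=\frac12\Delta(x\cdot\bP_j)=0$ automatically.

\begin{theorem}\label{thm:sharp}
The sharp constant in \eqref{HUP} on $\cX$ is $C_N$, that is, $1+\frac12\sqrt{N^2+8}$ if $N\ge3$ and $1+\sqrt2$ if $N=2$. The set of optimizers is $\cE_1^{\rm dil}$ if $N\ge4$, $(\cE_1+\cT_1)^{\rm dil}$ if $N=3$, and $\cT_1^{\rm dil}$ if $N=2$. On the poloidal fields of degree $k$ the sharp constant is $C_P(N,k)$. On the toroidal fields of degree $k$, for $N\ge3$, it is $C_T(N,k)$.
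\end{theorem}

Stability is measured by the deficits
\[
\delta_{1,N}(\bU):=\sqrt{I_1(\bU)I_2(\bU)}-C_N\|\bU\|^2,\qquad \delta_{2,N}(\bU):=I_1(\bU)+I_2(\bU)-2C_N\|\bU\|^2 .
\]
Define numbers $\mu_0<\dots<\mu_{n-1}$ and spaces $\cG_0\subset\dots\subset\cG_{n-1}$ by the table below, in which $n$ is the number of filled columns, and put $\mu_n:=\mu_0+4$.
{\small
\[
\begin{array}{cc|cccccc}
&i&0&1&2&3&4&5\\ \hline
N\ge5&\mu_i^2&N^2+8&N^2+4N-4&N^2+4N+12&N^2+8N&N^2+8N+24&\\
&\cG_i&\cE_1&\cE_1+\cT_1&\cE_2+\cT_1&\cE_2+\cT_2&\cE_3+\cT_2&\\ \hline
N=4&\mu_i^2&24&28&44&48&72&76\\
&\cG_i&\cE_1&\cE_1+\cT_1&\cE_2+\cT_1&\cE_2+\cT_2&\cE_3+\cT_2&\cE_3+\cT_3\\ \hline
N=3&\mu_i^2&17&33&57&&&\\
&\cG_i&\cE_1+\cT_1&\cE_2+\cT_2&\cE_3+\cT_3&&&\\ \hline
N=2&\mu_i^2&8&12&24&44&&\\
&\cG_i&\cT_1&\cE_1+\cT_1&\cE_2+\cT_1&\cE_3+\cT_1&&
\end{array}
\]}%
A constant in a chain of remainder terms is called sharp if the estimate fails once this constant alone is increased.

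\begin{theorem}\label{thm:sum}
Every $\bU\in\cX$ satisfies
\begin{equation}\label{sum}
\delta_{2,N}(\bU)\ \ge\ \sum_{i=1}^n(\mu_i-\mu_{i-1})\dist^2(\bU,\cG_{i-1}).
\end{equation}
Each constant is sharp, and equality holds on $\cG_{n-1}$.
\end{theorem}

\begin{theorem}\label{thm:prod}
Let $0\ne\bU\in\cX$ and $\lambda_*:=(I_2(\bU)/I_1(\bU))^{1/4}$. Then
\begin{align}
\delta_{1,N}(\bU)\ &\ge\ \frac12\sum_{i=1}^n(\mu_i-\mu_{i-1})\dist^2(\bU_{\lambda_*},\cG_{i-1}),\label{prod1}\\
\delta_{1,N}(\bU)\ &\ge\ \frac12\sum_{i=1}^n(\mu_i-\mu_{i-1})\dist^2(\bU,\cG_{i-1}^{\rm dil}).\label{prod2}
\end{align}
All the constants in \eqref{prod1}, and the first $n-1$ constants in \eqref{prod2}, are sharp. The best $\kappa$ in $\delta_{1,N}(\bU)\ge\kappa\dist^2(\bU,\cG_0^{\rm dil})$ is $\frac12(\mu_1-\mu_0)$.
\end{theorem}

The sharpness of the last constant in \eqref{prod2} is left open in \cite{DDLLN}. We add the following complement, which the three theorems do not depend on.

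\begin{proposition}\label{prop:last}
If $N\ge3$, the last constant in \eqref{prod2} is sharp as well.
\end{proposition}

\subsection{The method}
Let $\bW=|\xi|\,\cF\bU$. The condition $\dv\bU=0$ says exactly that $\xi\cdot\bW=0$, and
\begin{equation}\label{osc}
\|\bU\|^2=\int|\bW|^2d\xi,\qquad I_1(\bU)+I_2(\bU)=\int|\nabla\bW|^2+\Big(|\xi|^2+\frac{N-1}{|\xi|^2}\Big)|\bW|^2\,d\xi .
\end{equation}
The new constraint contains no derivative, so the variables separate. On tangent fields the angular operator has the eigenvalues $\gamma=c_k-N+3$ and $\gamma=c_k$. For each $\gamma$, the radial oscillator has the eigenvalues $2+\sqrt{N^2+4\gamma}+4j$, $j\ge0$. All the theorems are read off from this list.

The proof in \cite{DDLLN} decomposes the field first, in the variable $x$, using the poloidal--toroidal theory of \cite{Ham23}. Each poloidal piece gives a sixth order problem, which is computed term by term, lifted to $\R^{N+2k}$, Fourier transformed there, and reduced to a weighted Poincar\'e inequality. The toroidal pieces need a separate argument, including a proof that their best approximations are toroidal. None of these steps is needed here. Besides basic Sobolev space theory, we use only spherical harmonics and the classical formulas \eqref{Lag}--\eqref{Weber}.

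Several ingredients come from earlier work. The use of the Fourier transform to lower the order of \eqref{HUP} is due to \cite{DLLNfrac}, and \cite{DDLLN} applies it on $\R^N$ to the toroidal part. The eigenvalues above, and the way they are ordered in Subsection \ref{sec:levels}, are in \cite{DDLLN}. The dilation argument is that of \cite{CFLL24,DDLLNsol,DDLLN}. In dimension three, Bialynicki-Birula and Bialynicka-Birula \cite{BB12,BB26} derive first order uncertainty relations for photons and electromagnetic fields by working with transverse fields in wave-vector space, which is close in spirit to our argument. Finally, Lemma \ref{lem:sphere} is a form of the known spectral decomposition of $1$-forms on the sphere \cite{IT78}, of which we include a direct proof.

Section \ref{sec:pre} contains the classical formulas and the angular problem, and Section \ref{sec:spec} the diagonalization. Theorems \ref{thm:sharp} and \ref{thm:sum} follow in Section \ref{sec:proofs}, and Theorem \ref{thm:prod} and Proposition \ref{prop:last} in Section \ref{sec:prod}.

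On the Fourier side we write $\rho=|\xi|$ and again $\sigma=\xi/\rho$. The operator $\Delta_\sigma$ acts on each Cartesian component of a field. A field is \emph{tangent} if it is pointwise orthogonal to $\sigma$, and \emph{normal} if it is pointwise parallel to $\sigma$.

\section{Preliminaries}\label{sec:pre}

\subsection{Laguerre polynomials and the Fourier transform}
For $\nu>-1$, the Laguerre polynomials $L_j=L_j^{(\nu)}$, $j\ge0$, form an orthogonal basis of $L^2((0,\infty),t^\nu e^{-t}dt)$. They satisfy $L_0=1$, $L_1=\nu+1-t$ and
\begin{equation}\label{Lag}
tL_j''+(\nu+1-t)L_j'=-jL_j,\qquad tL_j=(2j+\nu+1)L_j-(j+1)L_{j+1}-(j+\nu)L_{j-1},
\end{equation}
with $L_{-1}=0$; see \cite[Sections 5.1 and 5.7]{Szego}.

Let $\cF u(\xi)=(2\pi)^{-N/2}\int e^{-ix\cdot\xi}u(x)dx$. For $\phi\in\cH_k$ and $g\in L^2(\rho^{N-1}d\rho)$, the Bochner--Hecke formula \cite[Chapter IV, Theorem 3.10]{SW71} reads
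\begin{equation}\label{BH}
\cF^{\pm1}\big(g\,\phi(\sigma)\big)=(\mp i)^k\phi(\sigma)\,r^{1-\frac N2}\int_0^\infty g(\rho)J_{k+\frac N2-1}(r\rho)\rho^{\frac N2}d\rho ,
\end{equation}
the integral being understood in the $L^2$ sense. Integrating the Bessel series term by term (Weber's integral \cite[Section 13.3]{Wat44}) gives, for $a>-\frac N2$ and some $c=c(N,k,a)>0$,
\begin{equation}\label{Weber}
\cF^{-1}\big(\rho^ae^{-\rho^2/2}\phi(\sigma)\big)=c\,i^k\,{}_1F_1\Big(\frac{N+k+a}{2},\ \frac{N+2k}{2},\ -\frac{r^2}{2}\Big)r^k\phi(\sigma).
\end{equation}

\subsection{Tangent fields on the sphere}
For $k\ge1$ let
\[
\cZ_{P,k}:=\{\nabla_\sigma\phi:\phi\in\cH_k\},\qquad \cZ_{T,k}:=\{\bP\in\cH_k^N:\sigma\cdot\bP=0\},
\]
and let $\gamma_{P,k}:=c_k-N+3$ and $\gamma_{T,k}:=c_k$. We call $b=(P,k)$ or $b=(T,k)$ a \emph{block}. We also put $\cS_{T,k}:=\cZ_{T,k}$ and, for $k\ge0$,
\[
\cS_{P,k}:=\{\phi\sigma+\nabla_\sigma\psi:\phi,\psi\in\cH_k\}.
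\]
Thus $\cZ_b$ consists of the tangent fields of $\cS_b$.

\begin{lemma}\label{lem:sphere}\leavevmode
\begin{itemize}
\item[(i)] If $\bZ\in\cZ_b$, then $-\Delta_\sigma\bZ-\gamma_b\bZ$ is normal. Each of the spaces $\cS_{P,k}$, $\cS_{T,k}$ is spanned by its intersections with the spaces $\cH_\ell^N$.
\item[(ii)] The tangent fields in $L^2(\bS^{N-1})$ form the orthogonal sum of the spaces $\cZ_b$.
\item[(iii)] $\cZ_b=\{0\}$ if and only if $N=2$ and $b=(T,k)$ with $k\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The toroidal case is trivial. For $\phi\in\cH_k$, the product rule gives
\[
-\Delta_\sigma(\phi\sigma)=(c_k+N-1)\phi\sigma-2\nabla_\sigma\phi .
\]
If $k\ge1$, the Euclidean gradient $\nabla\phi=\nabla_\sigma\phi+k\phi\sigma$ lies in $\cH_{k-1}^N$. Subtracting $k$ times the last identity from $-\Delta_\sigma\nabla\phi=c_{k-1}\nabla\phi$, we get
\[
-\Delta_\sigma\nabla_\sigma\phi=(c_k-N+3)\nabla_\sigma\phi-2c_k\phi\sigma .
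\]
This is the first claim. Also, the symmetric operator $\Delta_\sigma$ preserves the finite dimensional space $\cS_{P,k}$, which is therefore spanned by eigenfields.

(ii) Orthogonality for different degrees of the same type is clear. If $\bP\in\cZ_{T,k}$, then $\dv_\sigma\bP=\dv\bP=\frac12\Delta(x\cdot\bP)=0$, so $\bP$ is orthogonal to all spherical gradients.

Now let a tangent field $\bZ$ be orthogonal to all the $\cZ_b$, and let $\bZ_\ell$ be its projection on $\cH_\ell^N$. Being tangent, $\bZ$ is orthogonal to $\cS_{P,k}$ for all $k\ge0$. By (i), so is $\bZ_\ell$. In particular $\sigma\cdot\bZ_\ell$ is orthogonal to every spherical harmonic, so $\bZ_\ell$ is tangent. This forces the constant $\bZ_0$ to vanish. For $\ell\ge1$ it means that $\bZ_\ell\in\cZ_{T,\ell}$, whence $\int|\bZ_\ell|^2=\int\bZ\cdot\bZ_\ell=0$. Thus $\bZ=0$.

(iii) Clearly $\cZ_{P,k}\ne\{0\}$. For $N\ge3$, the space $\cZ_{T,k}$ contains the real part of $z^{k-1}(x_3,ix_3,-z,0,\dots,0)$, where $z=x_1+ix_2$. On the circle, the tangent fields with $\dv_\sigma\bP=0$ are the multiples of $(-\sigma_2,\sigma_1)$, which has degree one.
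\end{proof}

From now on the empty blocks are discarded. We set
\[
\nu_b:=\tfrac12\sqrt{N^2+4\gamma_b}>\tfrac N2,\qquad C_b:=1+\nu_b .
\]
Expanding the squares shows that $C_{P,k}=C_P(N,k)$ and $C_{T,k}=C_T(N,k)$.

\section{The solenoidal fields on the Fourier side}\label{sec:spec}

\subsection{The three integrals}

\begin{lemma}\label{lem:F}
Every $\bU\in\cX$ has a representative in $L^2(\R^N)$. For this representative, $\bW=\bW_{\bU}:=\rho\,\cF\bU$ is a tangent field in $H^1(\R^N)$, and
\begin{equation}\label{three}
\|\bU\|^2=\int|\bW|^2,\qquad I_1(\bU)=\int\rho^2|\bW|^2,\qquad I_2(\bU)=\int|\nabla\bW|^2+\frac{N-1}{\rho^2}|\bW|^2 .
\end{equation}
Conversely, a tangent field $\bW\in H^1$ with these integrals finite and with $\bW(-\xi)=\overline{\bW(\xi)}$ comes from some $\bU\in\cX$.
\end{lemma}

\begin{proof}
The fields $\bM_j:=\cF(\partial_j\bU)\in L^2$ satisfy $\xi_k\bM_j=\xi_j\bM_k$. Hence $\bM_j=i\sigma_j\bW$, where $\bW:=-i\sum_k\sigma_k\bM_k$. The condition $\dv\bU=0$ becomes $\sigma\cdot\bW=0$, and Plancherel's identity gives the first two formulas. It also gives $\bM_j\in H^1$ and $I_2(\bU)=\sum_j\int|\nabla\bM_j|^2$. Since $\sum_j\sigma_j^2=1$, $\sum_j\sigma_j\nabla\sigma_j=0$ and $\sum_j|\nabla\sigma_j|^2=(N-1)\rho^{-2}$, away from the origin we have
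\[
\sum_j|\nabla(\sigma_j\bW)|^2=|\nabla\bW|^2+\frac{N-1}{\rho^2}|\bW|^2 .
\]
This proves the third formula, and $\bW\in H^1$ because a point is removable for $H^1$ when $N\ge2$. Finally $\bW/\rho\in L^2$, and $\cF^{-1}(\bW/\rho)$ has the same gradient as $\bU$. For the converse, take $\bU=\cF^{-1}(\bW/\rho)$ and reverse the steps.
\end{proof}

We always use the $L^2$ representative. By Lemma \ref{lem:F}, the form $Q:=I_1+I_2$ is given by \eqref{osc} and makes $\cX$ a Hilbert space. We write $Q(\cdot,\cdot)$ for its inner product.

\subsection{The diagonalization}
For a block $b$ and $j\ge0$, define
\[
w_{b,j}(\rho):=\rho^{\nu_b+1-\frac N2}L_j^{(\nu_b)}(\rho^2)e^{-\rho^2/2},\qquad
\cX_{b,j}:=\big\{\bE:\bW_{\bE}=\epsilon_b\,w_{b,j}(\rho)\bZ(\sigma),\ \bZ\in\cZ_b\big\}.
\]
The factors $\epsilon_{P,k}:=i^{k-1}$ and $\epsilon_{T,k}:=i^k$ match the parity of $\bZ$ and only serve to make $\bE$ real. These fields belong to $\cX$ by Lemma \ref{lem:F}, and they are smooth because $\cF\bE$ has Gaussian decay. Let $\bU_{b,j}$ be the $\langle\cdot,\cdot\rangle$-orthogonal projection of $\bU$ on $\cX_{b,j}$.

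\begin{proposition}\label{prop:spec}
The spaces $\cX_{b,j}$ are mutually orthogonal, and for every $\bU\in\cX$,
\begin{equation}\label{spec}
\|\bU\|^2=\sum_{b,j}\|\bU_{b,j}\|^2,\qquad Q(\bU)=\sum_{b,j}(2C_b+4j)\|\bU_{b,j}\|^2 .
\end{equation}
Moreover, $I_1(\bE)=I_2(\bE)$ for $\bE\in\cX_{b,j}$.
\end{proposition}

\begin{proof}
By the substitution $t=\rho^2$, for each $b$ the functions $w_{b,j}$ form an orthogonal basis of $L^2(\rho^{N-1}d\rho)$. With Lemma \ref{lem:sphere}(ii), this shows that the complex tangent fields in $L^2(\R^N)$ form the orthogonal sum of the complex spans of the $w_{b,j}\cZ_b$. Since $\int\bW_{\bU}\cdot\overline{\bW_{\bE}}=\langle\bU,\bE\rangle$ is real, the orthogonality and the first identity follow.

Fix $b$, drop it from the notation, and let $a:=\nu+1-\frac N2$. Then $a>1$ and $a(a+N-2)=\gamma+N-1$. So for $w=\rho^ae^{-\rho^2/2}q(t)$, $t=\rho^2$, we have
\begin{multline*}
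-w''-\frac{N-1}{\rho}w'+\Big(\frac{\gamma+N-1}{\rho^2}+\rho^2\Big)w\\
=\rho^ae^{-\rho^2/2}\Big[2(\nu+1)q-4\big(tq''+(\nu+1-t)q'\big)\Big].
\end{multline*}
For $q=L_j^{(\nu)}$, the right-hand side is $(2C+4j)w$ by \eqref{Lag}. By Lemma \ref{lem:sphere}(i), if $\bE\in\cX_{b,j}$ and $\bV=\bW_{\bE}$, then
\[
-\Delta\bV+\Big(\rho^2+\frac{N-1}{\rho^2}\Big)\bV-(2C_b+4j)\bV\quad\text{is normal.}
\]
Since $a>1$, we have $\bV\in H^2(\R^N)$ and $\rho^{-2}\bV\in L^2$. We may therefore multiply by the tangent field $\overline{\bW_{\bU}}\in H^1$ and integrate by parts, which gives
\[
Q(\bU,\bE)=(2C_b+4j)\langle\bU,\bE\rangle\qquad(\bU\in\cX,\ \bE\in\cX_{b,j}).
\]
Hence the $\cX_{b,j}$ are also $Q$-orthogonal, the $\bU_{b,j}$ are also the $Q$-projections, and only $0$ is $Q$-orthogonal to all the $\cX_{b,j}$. Parseval's identity in $(\cX,Q)$ is the second formula in \eqref{spec}.

Finally, \eqref{three} and the recurrence in \eqref{Lag} give $I_1(\bE)=(2j+\nu_b+1)\|\bE\|^2=\frac12Q(\bE)$.
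\end{proof}

\subsection{The poloidal and the toroidal fields}
It remains to recognize the blocks in the variable $x$.

\begin{lemma}\label{lem:id}\leavevmode
\begin{itemize}
\item[(i)] A field $\bU\in\cX$ is poloidal, respectively toroidal, of degree $k$ if and only if it only has components $\bU_{b,j}$ with $b=(P,k)$, respectively $b=(T,k)$.
\item[(ii)] $\cX_{(P,k),0}=\{\bD(r^{k-1}p_k\phi(\sigma)):\phi\in\cH_k\}$ and $\cX_{(T,k),0}=\{t_k\bP(x):\bP\in\cZ_{T,k}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A solenoidal field is of type $b$ if and only if $\bU(r\,\cdot)\in\cS_b$ for a.e.\ $r$. For $b=(T,k)$ this is the definition. For $b=(P,k)$, note that if $\bU=-c_kf\sigma-\nabla_\sigma g$ with $f(r\,\cdot),g(r\,\cdot)\in\cH_k$, then
\[
r\dv\bU=c_k\big(g-r\partial_rf-(N-1)f\big),
\]
which vanishes exactly when $\bU=\bD f$. Passing to the $L^2$ representative preserves the type, since $\cS_{P,1}$ contains the constants and the other $\cS_b$ consist of fields with mean zero.

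By Lemma \ref{lem:sphere}(i) and \eqref{BH}, $\bU(r\,\cdot)\in\cS_b$ for a.e.\ $r$ if and only if $\bW_{\bU}(\rho\,\cdot)\in\cS_b+i\cS_b$ for a.e.\ $\rho$. As $\bW_{\bU}$ is tangent, we may replace $\cS_b$ by $\cZ_b$ in the last condition.

(ii) Let $\bE\in\cX_{b,0}$, so that $\cF\bE=\epsilon_b\rho^{\nu_b-N/2}e^{-\rho^2/2}\bZ(\sigma)$. If $b=(T,k)$, apply \eqref{Weber} with $a=\nu_b-\frac N2$ to each component. If $b=(P,k)$ and $\bZ=\nabla_\sigma\phi$, then $\bE=\bD f$ by (i), and $-c_krf=x\cdot\bE$. Moreover,
\[
\cF(x\cdot\bE)=i\dv\cF\bE=-c_k\,i^k\rho^{\nu_b-\frac N2-1}e^{-\rho^2/2}\phi(\sigma).
\]
By \eqref{Weber} with $a=\nu_b-\frac N2-1$, the function $rf$ is a fixed nonzero real multiple of $p_kr^k\phi(\sigma)$.
\end{proof}

\section{The sharp inequality and its stability--Proofs of Theorem \ref{thm:sharp} and Theorem \ref{thm:sum}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:sharp}}
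The dilations preserve $\|\cdot\|$ and the fields of each type $b$, while $I_1(\bU_\lambda)=\lambda^2I_1(\bU)$ and $I_2(\bU_\lambda)=\lambda^{-2}I_2(\bU)$. For $\bU\ne0$, both $I_1$ and $I_2$ are positive by \eqref{three}, and
\begin{equation}\label{transfer}
2\sqrt{I_1(\bU)I_2(\bU)}=Q(\bU_{\lambda_*})\le Q(\bU).
\end{equation}
Consider either all of $\cX$ or the fields of one type. Let $C$ be the smallest $C_b$ that occurs, and let $\cG$ be the sum of the corresponding spaces $\cX_{b,0}$. By \eqref{spec} and Lemma \ref{lem:id}(i), $Q(\bU)\ge2C\|\bU\|^2$ on this class, with equality exactly on $\cG$. Applied to $\bU_{\lambda_*}$, this gives \eqref{HUP}, and equality forces $\bU\in\cG^{\rm dil}$. Conversely, \eqref{transfer} shows that equality holds on $\cG$, hence on $\cG^{\rm dil}$.

Finally, $\gamma_b$ increases with the degree, $\gamma_{P,1}=2$ and $\gamma_{T,1}=N-1$. So on $\cX$ we have $C=C_N$, and Lemma \ref{lem:id}(ii) shows that $\cG$ is $\cE_1$, $\cE_1+\cT_1$ or $\cT_1$ according as $N\ge4$, $N=3$ or $N=2$. \qed

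\subsection{The levels below $4$}\label{sec:levels}
Call $\tau_{b,j}:=2(C_b-C_N)+4j$ the \emph{level} of $\cX_{b,j}$. Since $2C_N=2+\mu_0$, it equals $\sqrt{N^2+4\gamma_b}-\mu_0+4j$. It is less than $4$ if and only if
\[
j=0\quad\text{and}\quad\gamma_b<\theta:=\min_{b'}\gamma_{b'}+4+2\mu_0 .
\]
For $N\ge3$, the values of $\gamma_b$ for $b=(P,1),(T,1),(P,2),(T,2),\dots$ are
\[
2\le N-1<N+3\le2N<2N+6\le3N+3<3N+11\le\cdots,
\]
with equalities only when $N=3$. Here $\theta=6+2\sqrt{N^2+8}$ lies strictly between $2N+6$ and $3N+11$. It exceeds $3N+3$ if and only if $(5N-23)(N+1)<0$, that is, $N\le4$. For $N=2$, the values for $b=(T,1),(P,1),(P,2),\dots$ are $1,2,5,10,17,\dots$, and $\theta=5+4\sqrt2\in(10,11)$.

Comparing with the table and using Lemma \ref{lem:id}(ii), we conclude that the levels below $4$ are the numbers $\mu_i-\mu_0$, $0\le i<n$, and that $\cG_i$ is the sum of the $\cX_{b,j}$ of level at most $\mu_i-\mu_0$.

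\subsection{Proof of Theorem \ref{thm:sum}}
By \eqref{spec}, $\dist^2(\bU,\cG_i)$ is the sum of the $\|\bU_{b,j}\|^2$ with $\tau_{b,j}>\mu_i-\mu_0$. After telescoping, \eqref{sum} reads
\[
\sum_{b,j}\tau_{b,j}\|\bU_{b,j}\|^2\ \ge\ \sum_{b,j}\min\{\tau_{b,j},4\}\,\|\bU_{b,j}\|^2 .
\]
This is evident, and equality holds if and only if $\bU$ has no component of level above $4$. In particular it holds on $\cG_{n-1}$. It also holds for $0\ne\bR\in\cX_{b,1}$ with $C_b=C_N$. For this field all the distances equal $\|\bR\|>0$, so no constant can be increased. \qed

\section{The stability with the deficit $\delta_{1,N}$--Proofs of Theorem \ref{thm:prod} and Proposition \ref{prop:last}}\label{sec:prod}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
By \eqref{transfer}, $\delta_{1,N}(\bU)=\frac12\delta_{2,N}(\bU_{\lambda_*})$. So \eqref{sum} gives \eqref{prod1}, and \eqref{prod2} follows since the dilations are isometries.

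By the last statement of Proposition \ref{prop:spec}, every nonzero $\bE\in\cX_{b,j}$ has $\lambda_*=1$, so that $\delta_{1,N}(\bE)=\frac12\tau_{b,j}\|\bE\|^2$. The field $\bR$ of the previous proof thus gives equality in \eqref{prod1}, with all terms positive.

Next let $0\ne\bE\in\cX_{b,0}$ have level $\mu_m-\mu_0$, where $1\le m<n$. For $i<m$, the set $\cG_i^{\rm dil}$ involves only blocks other than $b$, so $\dist(\bE,\cG_i^{\rm dil})=\|\bE\|$. For $i\ge m$ this distance is $0$. Hence $\bE$ gives equality in \eqref{prod2}, with exactly the first $m$ terms positive. The choice $m=n-1$ proves that the first $n-1$ constants are sharp, and the choice $m=1$ gives the value of $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:last}]
Let $b=(P,1)$, so that $C:=C_b=C_N$, and choose orthonormal $\bZ,\bZ'\in\cZ_b$. Let $\bE,\bE'\in\cX_{b,0}$ be unit fields with angular parts $\bZ,\bZ'$, and let $\bR\in\cX_{b,1}$ be a unit field with angular part $\bZ'$. Put $\bU:=\bE+\bR$. Since $\bZ\perp\bZ'$, both $I_1$ and $Q$ split over this sum. Hence $\lambda_*=1$ and $\delta_{1,N}(\bU)=2$.

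For $i<n$ and $\lambda>0$, the projection of $\bU$ on the dilate $(\cG_i)_\lambda$ has squared norm $\langle\bE,\bE_\lambda\rangle^2+\langle\bR,\bE'_\lambda\rangle^2$. Divide the radial profiles of $\bW_{\bE}$, $\bW_{\bR}$ and $\bW_{\bE_\lambda}$ by the first of them. In the variable $t=\rho^2$ they become $1$, $\pm(C-t)/\sqrt C$ and $\lambda^{-C}e^{(1-\lambda^{-2})t/2}$, and inner products are taken with respect to $t^{C-1}e^{-t}dt/\Gamma(C)$. With $y:=\big(\frac{\lambda^2-1}{\lambda^2+1}\big)^2$, two Gamma integrals give
\[
\langle\bE,\bE_\lambda\rangle^2+\langle\bR,\bE'_\lambda\rangle^2=(1-y)^C(1+Cy)\le e^{-Cy}e^{Cy}=1,
\]
with equality at $\lambda=1$. As $\|\bU\|^2=2$, we get $\dist^2(\bU,\cG_i^{\rm dil})=1$ for all $i<n$. The right-hand side of \eqref{prod2} is therefore $\frac12(\mu_n-\mu_0)=2$. So equality holds with all terms positive.
\end{proof}

\end{document}
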